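\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf A Short Proof of the Effective Termination}
\centerline{\bf of Kohn's Algorithm for Special Domains}

\bigbreak\noindent{\bf Introduction.} This note gives a short proof,
in every dimension, of Siu's theorem [Si10, (III.2)] that Kohn's
algorithm for subelliptic multipliers [Ko79] terminates effectively
for special domains of finite type. For a special domain in
${\mathbb C}^{n+1}$ of multiplicity $s$ we show that $n(s-1)+1$ rounds
of the algorithm suffice, with no root of order higher than $2n-1$.
The only tools are the Weierstrass preparation theorem, the
Cayley--Hamilton theorem, and the product rule. The whole proof is
contained in (III.3), (III.4), and (III.5).

\bigbreak If the full radical is taken in every round, the order of
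the roots cannot be controlled, as an example of Catlin and D'Angelo
shows [CD10, Prop.~4.4]. D'Angelo [DA95] and Catlin--D'Angelo
[CD10, \S5] found an effective procedure for triangular systems. Siu
[Si10, Si17] introduced the repeated fiberwise differentiation of a
Weierstrass polynomial, and Kim and Zaitsev [KZ18] gave another
treatment of the case $n=2$. For arbitrary $n$ there are the proof of
Kim and Zaitsev [KZ21] by triangular resolutions and the streamlined
proof of Siu [Si23, \S\S4--5], which is the shortest earlier proof
known to us. Both lower the dimension of the zero-set of the
multipliers one step at a time. At each step they choose generic
coordinates and generic linear combinations of the defining functions,
and they have to control the multiplicity of a Jacobian determinant
along a singular subvariety. The proof given here has no induction on
dimension, no generic choices, and no multiplicity estimates.

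\bigbreak Two of our ingredients come from these papers. One is Siu's
idea of differentiating a monic polynomial, whose coefficients are
functions of the defining functions, as often as its degree. One such
polynomial for each of several coordinates is used in [Si23, (5.3)].
The other is the induction over products of derivatives of several
polynomials, which is used for triangular resolutions in [KZ21, KZ22]
and has its origin in the treatment of triangular systems. What we add
is the choice of the polynomials and the way their coefficients are
handled. We take the equations of integral dependence of the
coordinates over {\it all} the defining functions. These equations
hold identically, so that they are available before any multiplier has
been constructed. Their coefficients behave as constants modulo the
initial vector-multipliers.

\bigbreak Part I recalls the analytic background, Part II explains the
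idea in dimension two, and Part III contains the statement and the
proof. The form of the preparation theorem which we use is a textbook
result, and for completeness its proof is recalled in Appendix A. We do
not address the program for general real-analytic or smooth domains
which is outlined in [Si10].

\bigbreak\bigbreak\noindent{\bf Part I. Special Domains and Their
Multipliers}

\bigbreak\noindent(I.1) {\it The Setting.} Let ${\mathcal O}$ be the
ring of germs of holomorphic functions of $z=(z_1,\dots,z_n)$ at the
origin. Throughout, $F=(F_1,\dots,F_N)$ is a tuple of elements of
${\mathcal O}$ vanishing at the origin. The associated {\it special
domain} $\Omega\subset{\mathbb C}^{n+1}$ is given near the origin by
$$
{\rm Re}\,w+\sum_{\ell=1}^N\left|F_\ell(z)\right|^2<0.
$$
It is of finite type at the origin precisely when its {\it
multiplicity}
$$
s=\dim_{\mathbb C}{\mathcal O}/(F_1,\dots,F_N)
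$$
is finite, and we assume that this is the case.

\bigbreak\noindent(I.2) {\it Kohn's Rules.} A germ $f$ is a {\it
multiplier of order} $\varepsilon>0$ if
$$
|||f\varphi|||_\varepsilon^2\leq C\left(\|\bar\partial\varphi\|^2
+\|\bar\partial^*\varphi\|^2+\|\varphi\|^2\right)
$$
for some $C$ and all smooth $(0,1)$-forms $\varphi$ on $\bar\Omega$
which lie in the domain of $\bar\partial^*$ and are supported in some
fixed neighborhood of the origin. Here $|||\cdot|||_\varepsilon$ is the
tangential Sobolev norm. A subelliptic estimate of order $\varepsilon$
means that $1$ is a multiplier of order $\varepsilon$. For special
domains Kohn's theory [Ko79, \S4, \S7] gives the following two rules,
which we quote in the form of [KZ21, \S1].
\begin{itemize}
\item[(A)] Let $0<\varepsilon\leq\frac12$. If each of
$f_1,\dots,f_n\in{\mathcal O}$ is either one of the $F_\ell$ or a
multiplier of order $\varepsilon$, then their Jacobian determinant is a
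multiplier of order $\varepsilon/2$.
\item[(B)] Let $0<\varepsilon<1$ and $f\in{\mathcal O}$. If $f^q$ lies
in an ideal of ${\mathcal O}$ generated by multipliers of order
$\varepsilon$, then $f$ is a multiplier of order $\varepsilon/q$.
\end{itemize}
The Main Theorem is a purely algebraic statement about these two
operations. The rules themselves are needed only for the subelliptic
estimate in (III.6).

\bigbreak\bigbreak\noindent{\bf Part II. Sketch of the Technique}

\bigbreak\noindent(II.1) {\it Treating the Defining Functions as
Constants.} The algorithm works with a growing ${\mathcal O}$-module of
holomorphic $1$-forms, called {\it vector-multipliers}. It contains
$dF_1,\dots,dF_N$ from the start and receives the differential of every
multiplier that is produced. Modulo this module every holomorphic
function of $F$ has differential zero. Now each coordinate $z_j$
satisfies a monic equation $P_j(F,z_j)=0$ of degree $s$. Modulo
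vector-multipliers, we can therefore differentiate it as if it were a
polynomial in the single variable $z_j$ with constant coefficients.
After $s$ differentiations it becomes the constant $s!$.

\bigbreak\noindent(II.2) {\it The First Two Rounds in Dimension Two.}
Let $n=2$. Write $\phi_k$ and $\psi_k$ for the $k$-th derivatives of
$P_1$ and $P_2$ in their last variable, evaluated at $(F,z_1)$ and
$(F,z_2)$ respectively. Differentiating the identities $\phi_0=0$ and
$\psi_0=0$ shows that $\phi_1dz_1$ and $\psi_1dz_2$ are
vector-multipliers. Their determinant $\phi_1\psi_1$ is thus a
multiplier. Hence
$$
\psi_1^2\,d\phi_1=2\psi_1\,d(\phi_1\psi_1)-d(\phi_1\psi_1^2)
$$
is a vector-multiplier, and so is $\psi_1^2\phi_2\,dz_1$. Its
determinant with $\psi_1dz_2$ is $\phi_2\psi_1^3$, and a cube root
gives the multiplier $\phi_2\psi_1$. By symmetry $\phi_1\psi_2$ is a
multiplier as well. Each further round raises the sum of the two
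indices by one, until the constant $\phi_s\psi_s$ is reached.

\bigbreak\bigbreak\noindent{\bf Part III. Proof of Effective
Termination}

\bigbreak\noindent(III.1) {\it Precise Formulation.} We use the
algorithm as it is formulated in [Si10, (III.1)]. Fix positive integers
$q_1,q_2,\dots$ and put
$$
{\mathcal A}_1={\mathcal O}\,dF_1+\dots+{\mathcal O}\,dF_N.
$$
For $\nu\geq1$, the $\nu$-th round of the algorithm forms the following
objects from the module ${\mathcal A}_\nu$.
\begin{itemize}
\item[(i)] The ideal ${\mathcal J}_\nu$ generated by the germs $f$ with
$\theta_1\wedge\dots\wedge\theta_n=f\,dz_1\wedge\dots\wedge dz_n$ for
some $\theta_1,\dots,\theta_n\in{\mathcal A}_\nu$.
\item[(ii)] The ideal ${\mathcal I}_\nu$ generated by the germs $f$ with
$f^q\in{\mathcal J}_\nu$ for some $1\leq q\leq q_\nu$.
\item[(iii)] The ${\mathcal O}$-module ${\mathcal A}_{\nu+1}$ generated
by ${\mathcal A}_\nu$ and the forms $df$ with $f\in{\mathcal I}_\nu$.
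\end{itemize}
Siu's theorem asserts that ${\mathcal I}_m={\mathcal O}$ for an explicit
sequence $q_\nu$ and an explicit number $m$ which depend only on $n$
and $s$. We prove it with the following values.

\bigbreak\noindent(III.2) {\it Main Theorem.} Let
$F_1,\dots,F_N\in{\mathcal O}$ vanish at the origin and generate an
ideal of finite codimension $s$. If $q_\nu=2n-1$ for all $\nu$, then
$$
{\mathcal I}_m={\mathcal O}\qquad\mbox{for}\quad m=n(s-1)+1.
$$

\bigbreak We use the Weierstrass preparation theorem in the following
standard form (see [GLS07, Ch.~I, \S1], or Appendix A). Let
${\mathbb C}\{y\}$ be the ring of convergent power series in
$y=(y_1,\dots,y_N)$.

\medbreak\noindent(III.2.1) If $e_1,\dots,e_s\in{\mathcal O}$ represent
a ${\mathbb C}$-basis of ${\mathcal O}/(F_1,\dots,F_N)$, then every
$f\in{\mathcal O}$ can be written as $f=\sum_{i=1}^s b_i(F)\,e_i$ with
$b_i\in{\mathbb C}\{y\}$.

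\bigbreak\noindent(III.3) {\it Lemma (Derivatives of the Equations of
Integral Dependence).} There are germs $p_{j,k}\in{\mathcal O}$, for
$1\leq j\leq n$ and $0\leq k\leq s$, such that $p_{j,0}=0$,
$p_{j,s}=s!$, and
$$
dp_{j,k-1}-p_{j,k}\,dz_j\in{\mathcal A}_1\qquad(1\leq k\leq s).
\leqno{({\rm III}.3.1)}
$$

\medbreak\noindent{\it Proof.} Choose $e_1,\dots,e_s$ as in (III.2.1)
with $e_1=1$, and let $e$ be the column with these entries. Fix $j$. By
(III.2.1) there is an $s\times s$ matrix $B_j(y)$ over
${\mathbb C}\{y\}$ with $z_je=B_j(F)\,e$. Let
$$
P_j(y,T)=\det\left(T\cdot{\rm Id}-B_j(y)\right),
$$
which is monic of degree $s$ in $T$. Multiplying
$\left(z_j\cdot{\rm Id}-B_j(F)\right)e=0$ by the adjugate matrix gives
$P_j(F,z_j)\,e=0$, so that $P_j(F,z_j)=0$. Put
$$
p_{j,k}=\left(\partial_T^kP_j\right)(F,z_j).
$$
Then $p_{j,0}=0$ and $p_{j,s}=s!$, and by the chain rule
$$
dp_{j,k-1}-p_{j,k}\,dz_j=\sum_{\ell=1}^N
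\left(\partial_{y_\ell}\partial_T^{k-1}P_j\right)(F,z_j)\,dF_\ell
\in{\mathcal A}_1.
$$
Q.E.D.

\bigbreak\noindent(III.4) {\it Proposition (Products of Derivatives Are
Multipliers).} Let $q_\nu=2n-1$ for all $\nu$. For every
$a=(a_1,\dots,a_n)\in\{1,\dots,s\}^n$,
$$
g_a:=p_{1,a_1}\cdots p_{n,a_n}\in{\mathcal I}_\nu,\qquad\mbox{where}
\quad\nu=a_1+\dots+a_n-n+1.
$$

\medbreak\noindent{\it Proof.} We use induction on $\nu\geq1$. Put
$u_j=\prod_{i\not=j}p_{i,a_i}$, so that $u_j\,p_{j,a_j}=g_a$ and
$u_1\cdots u_n=g_a^{\,n-1}$. Fix $j$ and write $p=p_{j,a_j-1}$. We
claim that
$$
u_j^2\,dp\in{\mathcal A}_\nu.\leqno{({\rm III}.4.1)}
$$
If $a_j=1$, then $p=0$ and the claim is trivial. When $\nu=1$ this is
the only case. If $a_j\geq2$, then $u_jp=g_b$, where $b$ is obtained
from $a$ by lowering $a_j$ by one. By the induction hypothesis $u_jp$
lies in ${\mathcal I}_{\nu-1}$, and so does its multiple $u_j^2p$.
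Therefore
$$
u_j^2\,dp=2u_j\,d(u_jp)-d(u_j^2p)\in{\mathcal A}_\nu,
$$
which proves the claim.

\medbreak Since ${\mathcal A}_1\subset{\mathcal A}_\nu$, it follows from
(III.3.1) and (III.4.1) that
$$
u_j\,g_a\,dz_j=u_j^2\,p_{j,a_j}\,dz_j\in{\mathcal A}_\nu
\qquad(1\leq j\leq n).
$$
The exterior product of these $n$ forms is
$g_a^{\,2n-1}\,dz_1\wedge\dots\wedge dz_n$. Hence
$g_a^{\,2n-1}\in{\mathcal J}_\nu$ and $g_a\in{\mathcal I}_\nu$. Q.E.D.

\bigbreak\noindent(III.5) {\it Proof of the Main Theorem.} Take
$a=(s,\dots,s)$ in (III.4). Then $\nu=n(s-1)+1$ and $g_a=(s!)^n$ is a
nonzero constant. Q.E.D.

\bigbreak\noindent(III.6) {\it Corollary (Order of Subellipticity).} A
special domain in ${\mathbb C}^{n+1}$ of multiplicity $s$ at the origin
satisfies there a subelliptic estimate for $(0,1)$-forms of order
$$
\varepsilon=\frac{1}{4\,(4n-2)^{n(s-1)}}.
$$

\medbreak\noindent{\it Proof.} Let
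$\varepsilon_\nu=\frac14(4n-2)^{1-\nu}$. By multilinearity of the
determinant, ${\mathcal J}_\nu$ is generated by Jacobian determinants of
germs taken from $F_1,\dots,F_N$ and
${\mathcal I}_1,\dots,{\mathcal I}_{\nu-1}$. The rules of (I.2) show
that ${\mathcal J}_1$ consists of multipliers of order $\frac14$. By
induction they show that ${\mathcal J}_\nu$ consists of multipliers of
order $\varepsilon_\nu$ and ${\mathcal I}_\nu$ of multipliers of order
$\varepsilon_\nu/(2n-1)=2\varepsilon_{\nu+1}$. For $m=n(s-1)+1$ the
proof of (III.4) puts a nonzero constant in ${\mathcal J}_m$, so that
$1$ is a multiplier of order $\varepsilon_m$. Q.E.D.

\medbreak For comparison, the order stated in the arXiv version of
[KZ21] is the reciprocal of $4(2n+2)^{2(ns)^{(3n)^{n+1}}}$. We make no
claim that the order in (III.6) is sharp.

\bigbreak\noindent(III.7) {\it Remark on Why No Multiplicity Estimate
Is Needed.} The earlier proofs remove the differentials of the
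coefficients of a Weierstrass polynomial by taking the exterior product
with some of the $dF_\ell$, or with linear combinations of them. The
coefficients may then depend only on those few functions, and a partial
Jacobian determinant is left behind as a factor. Much of the work goes
into controlling that factor. In (III.4) the unwanted differentials are
subtracted inside the module ${\mathcal A}_\nu$ before any determinant
is formed. The coefficients may then depend on all of $F_1,\dots,F_N$,
and the only determinants which occur are those of diagonal matrices.

\bigbreak\noindent(III.8) {\it Remark on Forms of Higher Degree.} Let
$1\leq r\leq n$. In the algorithm for $(0,n-r+1)$-forms, whose
effectiveness is proved in [KZ22], the ideal ${\mathcal J}_\nu$ is
generated by the $r\times r$ minors of the coefficient matrices of $r$
elements of ${\mathcal A}_\nu$. The hypothesis is that, in suitable
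linear coordinates, the ideal $(F_1,\dots,F_N,z_{r+1},\dots,z_n)$ has
finite codimension $s$. The proof above covers this case too. Apply
(III.3) to the enlarged tuple, and form $g_a$ and $u_j$ with the indices
$1,\dots,r$ only. The argument of (III.4) then gives $r$ elements of
${\mathcal A}_\nu$ which are congruent to $u_jg_a\,dz_j$ modulo
$dz_{r+1},\dots,dz_n$. Their minor in the first $r$ columns is
$g_a^{\,2r-1}$. Hence ${\mathcal I}_{r(s-1)+1}={\mathcal O}$ when
$q_\nu=2r-1$ for all $\nu$.

\bigbreak\bigbreak\noindent{\bf Appendix A: The Preparation Theorem in
the Form Used Above}

\bigbreak\noindent(A.1) {\it Proof of} (III.2.1). This is the classical
argument by successive division. Let ${\mathfrak m}$ be the maximal
ideal of ${\mathcal O}$. Since $s<\infty$, there is $t$ with
${\mathfrak m}^t\subset(F_1,\dots,F_N)$. For each multi-index $\alpha$
with $|\alpha|\leq t$ fix an expression
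$$
z^\alpha=\sum_i c_{\alpha,i}\,e_i+\sum_\ell F_\ell\,h_{\alpha,\ell}
\qquad(c_{\alpha,i}\in{\mathbb C},\ h_{\alpha,\ell}\in{\mathcal O}),
$$
in which $c_{\alpha,i}=0$ when $|\alpha|=t$. Choose $0<\rho\leq1$ so
small that $f$ and all $h_{\alpha,\ell}$ have finite norm for the
submultiplicative norm
$\|\sum\lambda_\beta z^\beta\|=\sum|\lambda_\beta|\rho^{|\beta|}$. By
grouping the terms of its power series, we can write any germ $v$ of
finite norm as $\sum_{|\alpha|\leq t}v_\alpha z^\alpha$, with $v_\alpha$
constant for $|\alpha|<t$ and $\|v_\alpha\|\leq\rho^{-t}\|v\|$ for all
$\alpha$. Substituting the expressions for $z^\alpha$ gives
$$
v=\sum_i c_i\,e_i+\sum_\ell F_\ell\,v^{(\ell)},\qquad
c_i\in{\mathbb C},\quad |c_i|\leq C\|v\|,\quad
\|v^{(\ell)}\|\leq C\|v\|,
$$
with $C$ independent of $v$.

\medbreak Apply this division to $f$, then to each $f^{(\ell)}$, and so
on. This produces homogeneous polynomials $b_{i,k}(y)$ of degree $k$,
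each a sum of $N^k$ monomials with coefficients of modulus at most
$C^{k+1}\|f\|$, such that
$$
f-\sum_i\sum_{k\leq K}b_{i,k}(F)\,e_i\in{\mathfrak m}^{K+1}
\qquad\mbox{for every }K.
$$
The series $b_i=\sum_kb_{i,k}$ converge for
$\max_\ell|y_\ell|<1/(NC)$. The holomorphic germ $f-\sum_ib_i(F)\,e_i$
vanishes to infinite order and is therefore zero. Q.E.D.

\bigbreak\bigbreak\noindent{\bf References}

\medbreak\noindent[CD10] D. W. Catlin and J. P. D'Angelo, Subelliptic
estimates. In {\it Complex Analysis}, Trends in Mathematics,
Birkh\"auser, 2010, 75--94. arXiv:0906.0009.

\medbreak\noindent[DA95] J. P. D'Angelo, Finite type conditions and
subelliptic estimates. In {\it Modern Methods in Complex Analysis},
Ann. of Math. Studies {\bf 137}, Princeton University Press, 1995,
63--78.

\medbreak\noindent[GLS07] G.-M. Greuel, C. Lossen, and E. Shustin, {\it
Introduction to Singularities and Deformations}. Springer, 2007.

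\medbreak\noindent[Ko79] J. J. Kohn, Subellipticity of the
$\bar\partial$-Neumann problem on pseudo-convex domains: sufficient
conditions. {\it Acta Math.} {\bf 142} (1979), 79--122.

\medbreak\noindent[KZ18] S.-Y. Kim and D. Zaitsev, Jet vanishing orders
and effectivity of Kohn's algorithm in dimension $3$. {\it Asian J.
Math.} {\bf 22} (2018). arXiv:1702.06908.

\medbreak\noindent[KZ21] S.-Y. Kim and D. Zaitsev, Triangular
resolutions and effectiveness for holomorphic subelliptic multipliers.
{\it Adv. Math.} {\bf 387} (2021). arXiv:2003.06482.

\medbreak\noindent[KZ22] S.-Y. Kim and D. Zaitsev, $q$-effectiveness for
holomorphic subelliptic multipliers. arXiv:2112.14974.

\medbreak\noindent[Si10] Y.-T. Siu, Effective termination of Kohn's
algorithm for subelliptic multipliers. {\it Pure Appl. Math. Q.}
{\bf 6} (2010), 1169--1241. arXiv:0706.4113.

\medbreak\noindent[Si17] Y.-T. Siu, New procedure to generate
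multipliers in complex Neumann problem and effective Kohn algorithm.
{\it Sci. China Math.} {\bf 60} (2017). arXiv:1703.06257.

\medbreak\noindent[Si23] Y.-T. Siu, Effective Kohn algorithm for special
domain defined by functions depending on all variables.
arXiv:2306.16494.

\end{document}
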